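# $k$-Colorability of $P_5$-free Graphs in Time $n^{O(k^{3/2})}$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an algorithm that decides whether an $n$-vertex $P_5$-free graph is $k$-colorable in time $n^{O(k^{3/2})}$, with an absolute constant in the exponent. It allows color lists, and more generally it finds a list $k$-colorable induced subgraph of maximum weight. We also show that the power $3/2$ cannot be lowered unless the Satisfiability Hypothesis fails.

## 1 Introduction

A graph is *$P_5$-free* if it has no induced path on five vertices. Computing the chromatic number of such a graph is NP-hard [14]. For each fixed $k$, however, Hoàng, Sawada and Shu [11] decided $k$-colorability, even with lists, in polynomial time. Kamiński and Lozin did so independently, and the joint version is [10]. This does not extend to longer paths, since 5-colorability of $P_6$-free graphs is NP-complete [12]. The remaining question is how the degree of the polynomial must grow with $k$.

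In [11] the degree is exponential in $k$. Chudnovsky, King, Pilipczuk, Rzążewski and Spirkl [7] find a largest $H$-colorable induced subgraph in time $n^{O(\omega)}$, where $\omega$ is the clique number and the target graph $H$ is fixed. Lokshtanov, Rzążewski, Saurabh, Sharma and Zehavi [15] removed the dependence on $\omega$, and solve the weighted list problem in time $n^{O(k^4)}$. Recently Rzążewski [20] proved that the problem is W[1]-hard in $k$ already for $2P_2$-free graphs, and excluded time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis (ETH). For $2P_2$-free graphs a linear exponent suffices, because they have $O(n^2)$ maximal independent sets [8].

The result of [7] is quoted in [20] as an $n^{O(k)}$ algorithm for list $k$-coloring $P_5$-free graphs. As we understand it, the constant in the exponent of [7] depends on $H$. The recursion guesses $O(k)$ vertices at each of $O(k)$ levels, which gives $n^{O(k^2)}$. Corollary 2 below shows that time $n^{O(k)}$ with an absolute constant would solve 3-SAT with $N$ clauses in time $2^{O(N^{2/3}\log N)}$.

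| | Exponent of $n$ | Problem |
|---|---|---|
| Algorithm [11] | $k\,2^{4k-2}$ | list coloring |
| Algorithm [7] | $O(k^2)$, see above | list coloring |
| Algorithm [15] | $O(k^4)$ | maximum weight partial list coloring |
| **Algorithm (Theorem 4)** | $O(k^{3/2})$ | maximum weight partial list coloring |
| Lower bound [20] | not $o(k)$, under ETH | coloring |
| **Lower bound (Corollary 2)** | not $O(k^{3/2-\varepsilon})$, under SH | coloring |

Table 1: Bounds for $k$-colorability of $P_5$-free graphs

In this paper we determine the right power of $k$. Our main result is an $n^{O(k^{3/2})}$ algorithm for the weighted list problem. We complement it with a polynomial time reduction from binary constraint satisfaction with $m$ constraints to coloring a $P_5$-free graph with $O(m^{2/3})$ colors.

Refutations of ETH have recently been announced (see [6, 18]), so we do not rely on it. We use instead the *Satisfiability Hypothesis* (SH) of Stearns and Hunt [21], which those announcements leave intact. It says that for no $\varepsilon>0$ can satisfiability of CNF formulas of length $L$ be decided in time $2^{O(L^{1-\varepsilon})}$. Under SH, our reduction shows that $3/2$ is optimal.

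Section 2 collects definitions and some facts about cuts in $P_5$-free graphs. Section 3 presents the algorithm, and Section 4 the lower bound.

## 2 Background and Definitions

In Sections 2 and 3, $G=(V,E)$ is a $P_5$-free graph with $n\ge2$ vertices. We write $N(v)$ for the set of neighbors of $v$, and $N[X]$ for the set $X$ together with all its neighbors. A nonempty vertex set is *connected* if it induces a connected subgraph, and the *components* of a set are those of the subgraph it induces.

Two sets *touch* if they intersect or are joined by an edge. An *induced matching* is a set of edges no two of which touch. An edge *crosses* $U$ if exactly one of its ends is in $U$. A vertex *distinguishes* an edge if it is adjacent to exactly one of its ends.

**Definition 1.** *Let each vertex $v$ have a list $l(v)\subseteq\{1,\dots,k\}$ and a nonnegative integer weight. A* partial coloring *is a proper coloring of an induced subgraph in which each colored vertex takes a color from its list. Its weight is the total weight of the colored vertices.*

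We use two known results, due to Bacsó and Tuza [3] and to Lokshtanov, Vatshelle and Villanger [16].

**Theorem 1.** *A connected $P_5$-free graph has a dominating set that induces a complete graph or a $P_3$.*

**Theorem 2.** *A maximum weight independent set of a $P_5$-free graph can be found in polynomial time.*

We measure cuts by induced matchings, as in the definition of sim-width [13].

**Definition 2.** *The* width $w(U)$ *of $U\subseteq V$ is the largest size of an induced matching all of whose edges cross $U$. For $Z\subseteq U$, let $w_U(Z)$ be the width of $Z$ in the subgraph induced by $U$. For an independent set $I$, the* rooted width $r_I(U)$ *is the largest size of an induced matching all of whose edges cross $U$ and have an end in $I$.*

For $Z\subseteq U$ and any $Y$ we have

$$w(Z)\le w(U)+w_U(Z),\qquad r_I(Z)\le r_I(U)+w_U(Z),\qquad w_U(U\cap Y)=w_U(U\setminus Y)\le w(Y).$$

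The first two hold because an edge crossing $Z$ either crosses $U$ or lies inside $U$. Also $w_U(Z)=0$ if $Z$ is a union of components of $U$. We use these facts without mention, both in $G$ and in its induced subgraphs.

**Definition 3.** *For $X\subseteq V$, let $\operatorname{com}(X)$ be the set of vertices adjacent to all of $X$, let $\operatorname{maj}(X)$ be the set of vertices adjacent to more than half of $X$, and let $X^+=\{z: N[z]\subseteq N[X]\}$. A* block *is a connected set $Z$ such that every vertex of $N[Z]\setminus Z$ has a neighbor outside $N[Z]$.*

Note that $N(v)=\operatorname{maj}(\{v\})$. Parts (a) and (c) of the next claim are known; see for instance [7, 15].

**Claim 1.**

(a) *A vertex distinguishes at most one edge of an induced matching.*

(b) *Let $Z$ be connected, and let $y_1,y_2,y_3\in N[Z]\setminus Z$ be distinct and pairwise nonadjacent. There are no vertices $s_1,s_2,s_3\notin N[Z]$ such that $s_i$ is adjacent to $y_j$ exactly when $i=j$.*

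(c) *Every independent set $Q\subseteq N(y)$ has a subset $Q_0$ of size at most two such that each vertex outside $N[y]$ with a neighbor in $Q$ has a neighbor in $Q_0$.*

*Proof.* (a) If $v$ distinguishes $xy$ and $x'y'$, being adjacent to $x$ and $x'$, then $y,x,v,x',y'$ is an induced $P_5$.

(b) Let $P$ be an induced path from $y_1$ to $y_2$ with interior in $Z$. It has at least three vertices. Since $s_1,P,s_2$ cannot be an induced path, $s_1$ is adjacent to $s_2$. By symmetry $s_1$ is adjacent to $s_3$. Then $s_3,s_1,P$ is an induced path on at least five vertices.

(c) Take a minimal subset $Q_0$ with the stated domination property. Each of its vertices has a neighbor outside $N[y]$ that has no other neighbor in $Q_0$. Apply (b) with $Z=\{y\}$. □

**Claim 2.** *We have $w(N(v))\le1$ for every vertex $v$. If $X$ is independent, then $\operatorname{com}(X)$ and $\operatorname{maj}(X)$ have width at most $2$. Every block has width at most $2$.*

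*Proof.* Every edge crossing $N(v)$ is distinguished by $v$, which gives the first statement. For the others, suppose that $x_1y_1,x_2y_2,x_3y_3$ is an induced matching with each $x_i$ inside the given set and each $y_i$ outside it.

For $\operatorname{com}(X)$, choose $u_i\in X$ nonadjacent to $y_i$. Then $u_i$ distinguishes $x_iy_i$, so by Claim 1(a) it is adjacent to $y_j$ for $j\ne i$. Hence $u_2,y_1,u_3,y_2,u_1$ is an induced $P_5$.

For $\operatorname{maj}(X)$, the three sets $N(x_i)\cap X$ pairwise intersect. If two were incomparable, there would be an induced path $t,x_i,t',x_j,t''$ with $t,t',t''\in X$. So they form a chain. Its smallest member $X'$ has more than $|X|/2$ elements. Thus the three edges cross $\operatorname{com}(X')$, which we have just excluded.

For a block $Z$, choose a neighbor $s_i\notin N[Z]$ of $y_i$. It distinguishes $x_iy_i$, so it is not adjacent to $y_j$ for $j\neq i$. This contradicts Claim 1(b). □

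**Claim 3.**

(a) *The components of $G$ are blocks. If $Z$ is a block and $v\in Z$, then the components of $Z\setminus N[v]$ are blocks.*

(b) *If $C$ is connected, then $C^+$ is a block with $C\subseteq C^+\subseteq N[C]$.*

(c) *If $C$ is connected and induces a $k$-colorable graph, then $C^+=K^+$ for some set $K$ of at most $3k+2$ vertices.*

*Proof.* (a) The first statement is trivial. Let $Z'$ be a component of $Z\setminus N[v]$, and let $y\in N[Z']\setminus Z'$. If $y\in Z$, then $y$ is adjacent to $v$, which is outside $N[Z']$. Otherwise $y$ has a neighbor outside $N[Z]$.

(b) The inclusions are clear. They show that $C^+$ is connected, and we have $N[C^+]=N[C]$. By definition, a vertex of $N[C]\setminus C^+$ has a neighbor outside $N[C]$.

(c) By Theorem 1, $C$ is dominated by a connected set $K_0\subseteq C$ of size at most $k+2$. Let $K_1\subseteq C$ be minimal with $N[K_0\cup K_1]=N[C]$. Each vertex of $K_1$ has a neighbor outside $N[K_0]$ that has no other neighbor in $K_1$. By Claim 1(b), no three vertices of $K_1$ are pairwise nonadjacent, so $|K_1|\le2k$. Take $K=K_0\cup K_1$. □

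## 3 The Algorithm

Let $I_1,\dots,I_k$ be the color classes of an optimal partial coloring. The algorithm of [11] cuts the graph into parts and removes the dependencies between them by branching. We also cut the graph, but we keep every cut narrow and share the subproblems. There are three steps.

1. If $r_{I_c}(U)\le m$, then the dependencies in color $c$ between $U$ and the rest of the graph can be removed by choosing among $n^{O(m+1)}$ possibilities (Section 3.1).
2. The graph can be split recursively so that each part has rooted width $O(\sqrt k)$ for each color occurring in it (Sections 3.2 and 3.3). The splitting depends on the unknown coloring, but the sets we need from it are described by $O(k^{3/2})$ vertices.
3. We list all such descriptions and possibilities, and build the coloring from its connected pieces (Section 3.4).

### 3.1 Removing the Dependencies Across a Cut

The next induction is modeled on the count of maximal independent sets in graphs without large induced matchings [4, 8]. Claim 1(c) allows us to charge only for edges that cross the cut.

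**Claim 4.** *Given $U\subseteq V$ and an integer $m\ge0$, we can compute in time $n^{O(m+1)}$ a family $\mathcal A(G,U,m)$ of subsets of $U$ with the following property. For every independent set $I$ with $r_I(U)\le m$, some member of the family contains $I\cap U$ and has no neighbor in $I\setminus U$.*

*Proof.* For $A\subseteq U$, let $\overline A$ be the set of $u\in U$ such that every neighbor of $u$ outside $U$ has a neighbor in $A$. The family contains $\overline\emptyset$. If $m\ge1$, it also contains $\overline A$ for every set
$$A=\{x\}\cup(A'\setminus N[Q_0])$$
obtained from an edge $xy$ with $x\in U$ and $y\notin U$, a set $Q_0$ of at most two vertices, and a member $A'$ of $\mathcal A(G',U\cap V(G'),m-1)$, where $G'=G-N[\{x,y\}]$. The time bound follows by induction.

Given $I$, let $J\subseteq I\cap U$ be minimal with the same neighbors outside $U$ as $I\cap U$. It suffices to find a set $A$ used above that contains $J$ and has no neighbor in $I\setminus U$. Indeed, $\overline A$ then contains $I\cap U$ and has no neighbor in $I\setminus U$.

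If $J$ is empty, take $A=\emptyset$. Otherwise let $x\in J$. By minimality $x$ has a neighbor $y\notin U$ with no other neighbor in $J$. In particular $m\ge1$. Put $I'=(J\cup(I\setminus U))\cap V(G')$, so that $I'\cap U=J\setminus\{x\}$. Any induced matching of $G'$ can be extended by $xy$, so $r_{I'}(U\cap V(G'))\le m-1$ in $G'$. By induction some $A'$ contains $J\setminus\{x\}$ and has no neighbor in $I'\setminus U$.

The remaining vertices of $I\setminus U$ form the set $Q=(I\setminus U)\cap N(y)$. Choose $Q_0\subseteq Q$ by Claim 1(c). As $A'$ is disjoint from $N[y]$, the set $A'\setminus N[Q_0]$ has no neighbor in $Q$. Since $I$ is independent, $A=\{x\}\cup(A'\setminus N[Q_0])$ contains $J$ and has no neighbor in $I\setminus U$. □

### 3.2 Making a Cut Narrower

Many different matchings may cross a set. We first show that, for rooted width, it is enough to keep track of one of them.

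**Claim 5.** *For every independent set $I$ and every $U\subseteq V$, there is a set $T\subseteq I$ of size $r_I(U)$ such that for all $Y\subseteq V$,*
$$r_I(U\cap Y)\le|T\cap Y|+7w(Y).$$

*Proof.* Let $M$ be a matching attaining $r_I(U)$, and let $T$ be the set of its ends in $I$. Let $M'$ attain $r_I(U\cap Y)$. Let $M_1$ consist of the edges of $M'$ with both ends in $Y$, and $M_2$ of the edges of $M$ with both ends outside $Y$. All edges of $M_1\cup M_2$ cross $U$, and
$$|M'|\le|M_1|+w(Y),\qquad |M_2|\ge|M|-|T\cap Y|-w(Y).$$

Choose distinct $e_1,\dots,e_q\in M_1$ and distinct $f_1,\dots,f_q\in M_2$ such that $e_i$ touches $f_i$ for each $i$, with $q$ as large as possible. By König's theorem, deleting $q$ edges from $M_1\cup M_2$ leaves an induced matching. Hence $|M_1|+|M_2|-q\le|M|$, and it remains to show that $q\le5w(Y)$.

Write $e_i=a_ib_i$ and $f_j=a'_jb'_j$ with $a_i,a'_j\in I$. If $e_i$ touches $f_j$, then $a'_j$ distinguishes $e_i$, or $a_i$ distinguishes $f_j$, or $b_i$ distinguishes $f_j$. By Claim 1(a) there are at most $3q$ touching pairs $(i,j)$, so at most $2q$ with $i\ne j$. By Turán's theorem, at least $q/5$ of the sets $e_i\cup f_i$ are pairwise non-touching. Each of them contains an edge crossing $Y$, so $q/5\le w(Y)$. □

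Thus we can narrow $U$ by splitting $T$ with narrow cuts. We record our cuts in the following form.

**Definition 4.** *A* splitting tree *of $W\subseteq V$ is a finite rooted tree whose nodes are vertex sets, with root $W$. Each internal node $U$ is split in one of two ways.*

- *By a* test *$\operatorname{maj}(T)$, where $T$ is a nonempty independent set. The children are $U\cap\operatorname{maj}(T)$ and $U\setminus\operatorname{maj}(T)$. Both arcs cost $|T|$, except that when $T=\{v\}$ the arc to $U\setminus N(v)$ costs $0$.*
- Freely. *The children partition $U$ into pairwise non-touching sets, some possibly empty. These arcs cost $0$.*

*The* cost *of a node is the total cost of the arcs from the root to it.*

Intersecting every node of a splitting tree of $V$ with a set $W$ gives a splitting tree of $W$. The next claim is where $\sqrt k$ arises.

**Claim 6.** *Let $\Gamma\subseteq\{1,\dots,k\}$, and for $c\in\Gamma$ let $T_c$ be an independent set with $2\le|T_c|\le\tau$. There is a splitting tree of $V$, with some arcs marked by elements of $\Gamma$, such that:*

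(i) *every node has width at most $40\sqrt k$;*

(ii) *every leaf contains at most half of each $T_c$;*

(iii) *an arc marked $c$ costs at most $\tau$ and leads to a subset of $\operatorname{maj}(T_c)$;*

(iv) *on each path from the root no mark is repeated, and the unmarked arcs have total cost $O(k+\tau\log 2k)$.*

*Proof.* Say that $c$ is *active* in a set that contains more than half of $T_c$. Let $Y$ be a set with $p\ge1$ active indices. Call a subset of $Y$ *heavy* if it has more than $p/2$ active indices, and *light* otherwise. Disjoint sets have no common active index, so they cannot both be heavy. Single vertices are light.

We build a splitting tree of $Y$ in which all leaves are light and every node $Z$ has $w_Y(Z)\le11\sqrt p$. In the three stages below, widths and blocks are taken in the subgraph induced by $Y$.

*Stage 1.* Split $Y$ into components, and stop if they are all light. Otherwise let $Z$ be the heavy one. While there is a vertex $v\in Z$ such that $Z\setminus N[v]$ has a heavy component $Z'$, apply the test $N(v)$ to $Z$, split $Z\setminus N(v)$ into components, and replace $Z$ by $Z'$. The nodes left behind are disjoint from $Z'$, so they are light.

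By Claim 3(a), $Z$ is always a block. So all nodes of this stage have width at most $3$, and cost at most $1$. We end with a block $Z_0$ such that, for each $v\in Z_0$, every connected subset of $Z_0\setminus N(v)$ is light.

To *sieve* a node $Z\subseteq Z_0$ by an independent set $X\subseteq Z_0$, apply the tests $N(x)$ for $x\in X$ in turn, always continuing with the child inside $N(x)$. Split each other child into its components, which are light and become leaves. Sieving ends at $Z\cap\operatorname{com}(X)$ and adds at most $|X|$ to the cost. By Claim 2, applied to the subsets of $X$, the last node has width at most $w_Y(Z)+2$, and all the new nodes have width at most $w_Y(Z)+3$.

*Stage 2.* Say that a vertex $x$ *kills* $c$ if $x\notin\operatorname{maj}(T_c)$. In that case $c$ is not active in $N(x)$. Start with $Z=Z_0$. Suppose $Z$ contains an independent set $X$ whose vertices together kill at least $\sqrt p$ indices active in $Z$. We may take $|X|\le\lceil\sqrt p\,\rceil$. Sieve $Z$ by $X$, replace $Z$ by $Z\cap\operatorname{com}(X)$, and repeat.

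There are at most $\sqrt p$ repetitions, and they add at most $2p$ to the cost. We end with a set $Z_1$ of width at most $2+2\sqrt p$ that contains no such $X$.

*Stage 3.* Let $c_1,\dots,c_q$ be the indices active in $Z_1$, and put
$$D_j=Z_1\cap\operatorname{maj}(T_{c_1})\cap\dots\cap\operatorname{maj}(T_{c_j}),\qquad 0\le j\le q.$$
For $j=1,\dots,q$, apply the test $\operatorname{maj}(T_{c_j})$ to $D_{j-1}$, and mark the arc to $D_j$ with $c_j$. Sieve the other child by $X=T_{c_j}\cap Z_1$. This ends at the empty set, because $|X|>|T_{c_j}|/2$ gives $\operatorname{com}(X)\subseteq\operatorname{maj}(T_{c_j})$. Since $T_c$ is disjoint from $\operatorname{maj}(T_c)$, no index is active in $D_q$. So all leaves are light. On any path, the unmarked arcs of this stage cost at most $2\tau$.

We claim that $w_{Z_1}(D_j)\le2\sqrt p$. Take an induced matching inside $Z_1$ that crosses $D_j$. The outer end of each edge kills some $c_i$ with $i\le j$. Assign the edge to one such index. It then crosses $\operatorname{maj}(T_{c_i})$, so by Claim 2 each index receives at most two edges. The outer ends form an independent set in $Z_1$. By the stopping rule of Stage 2 they kill fewer than $\sqrt p$ of the $c_i$, which proves the bound.

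Hence every node of the three stages has width at most $(2+2\sqrt p)+2\sqrt p+2+3\le11\sqrt p$.

Now start with $Y=V$, and apply this construction to every leaf that still has an active index. Along any path the successive values of $p$ are at most $k,k/2,k/4,\dots$. So all widths in $G$ are at most $11\sqrt k/(1-2^{-1/2})<40\sqrt k$. Each application contributes at most $1+2p+2\tau$ to the unmarked cost, which gives the bound in (iv). Finally, $c$ is inactive below an arc marked $c$, so no mark is repeated. □

### 3.3 Splitting the Whole Graph

We now alternate between narrowing the current set and removing colors from it. Halving the boundary in this way follows the treewidth approximation of Robertson and Seymour [19].

**Theorem 3.** *Let $I_1,\dots,I_k$ be disjoint independent sets with union $S$. There is a splitting tree of $V$ such that:*

(i) *every leaf contains at most one vertex of $S$;*

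(ii) *$r_{I_c}(U)\le640\sqrt k$ for every node $U$ and every $c$ with $I_c\cap U\ne\emptyset$;*

(iii) *every node has cost at most $\beta k^{3/2}$, where $\beta$ is an absolute constant.*

*Proof.* Write $r_c$ for $r_{I_c}$. A color $c$ is *present* in $U$ if $I_c$ meets $U$. A set is *finished* if it contains at most one vertex of $S$.

We first describe an *elimination step* on a set $W$. Split $W$ into components. For each unfinished component $Z$, choose $v\in Z\cap S$ and apply the test $N(v)$. The child $Z\cap N(v)$ is a leaf of the step, and the color of $v$ is not present in it. Split $Z\setminus N(v)$ into components, and treat the unfinished ones in the same way as $Z$.

By Claim 3(a), each set $Z$ so treated is a block of the subgraph induced by $W$. Hence every node $U$ of the step has $w_W(U)\le3$ and cost at most $1$. Every leaf is finished or has fewer colors present than $W$.

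We build the tree in rounds. A round starts at an unfinished leaf $W$ such that
$$r_c(W)\le600\sqrt k\quad\text{for every color }c\text{ present in }W.\tag{$*$}$$
This holds for $W=V$. Let $\Gamma$ be the set of colors present in $W$ with $r_c(W)\ge2$. For $c\in\Gamma$, let $T_c\subseteq I_c$ be given by Claim 5 for $W$. Take the tree of Claim 6 with $\tau=600\sqrt k$, intersect its nodes with $W$, and attach it at $W$.

For each color present in $W$, the new nodes $W\cap Y$ have $r_c\le640\sqrt k$. At the new leaves, Claim 5 gives
$$r_c(W\cap Y)\le300\sqrt k+7\cdot40\sqrt k=580\sqrt k$$
for $c\in\Gamma$. For the other present colors, $r_c(W\cap Y)\le1+40\sqrt k$.

To complete the round, apply the elimination step to the unfinished leaves $\lceil\sqrt k\,\rceil$ times in succession. This raises each $r_c$ by at most $6\sqrt k$. So (ii) holds throughout the round, and $(*)$ holds at its leaves. Each unfinished leaf has lost at least $\sqrt k$ colors. Therefore a path from the root passes through $O(\sqrt k)$ rounds, and the construction ends with (i).

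On any path, the unmarked arcs of one round cost $O(k)$. An arc marked $c$ leads to a subset of $\operatorname{maj}(T_c)$, which is disjoint from $I_c$. So $c$ does not belong to $\Gamma$ in any later round, and the whole path has at most $k$ marked arcs. Each costs $O(\sqrt k)$, which gives (iii). □

### 3.4 Assembling the Coloring

We use two established devices. One is to make the optimum unique, so that it can be recovered from sets that contain its parts, as in the container method of [1]. The other is to combine connected partial solutions by a single call to Theorem 2, as in [2, 9, 15].

Number the pairs (vertex, color) from $0$ to $nk-1$. Give the $i$-th pair $(v,c)$ the weight $2^{nk}\operatorname{wt}(v)+2^i$, and regard a partial coloring as a set of pairs. Distinct partial colorings now have distinct weights, and the heaviest one, $\varphi$, is optimal for the original weights.

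Let $\mathcal P$ be the family of all sets
$$K^+\cap B_1\cap\dots\cap B_t,$$
where $|K|\le3k+2$, each $B_i$ is $\operatorname{maj}(T_i)$ or its complement for a nonempty set $T_i$, and $\sum|T_i|\le\beta k^{3/2}+1$. Such a set is specified by $O(k^{3/2})$ vertices with a constant number of extra bits for each. So $|\mathcal P|=n^{O(k^{3/2})}$.

Put $m=\lfloor640\sqrt k\rfloor+2$. A *frame* is a tuple $A=(A_1,\dots,A_k)$ such that, for some $P\in\mathcal P$, every $A_c$ is empty or belongs to $\mathcal A(G,P,m)$. By Claim 4, all frames can be listed in time $n^{O(k^{3/2})}$. A partial coloring *fits* $A$ if every vertex of color $c$ lies in $A_c$.

A *piece* is a partial coloring with connected domain. For a family $\mathcal S$ of pieces, let $\operatorname{best}(\mathcal S,A)$ be the heaviest union of members of $\mathcal S$ that fit $A$ and have pairwise non-touching domains. This union is a partial coloring.

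To compute it, form the graph on the pieces that fit $A$, joining two if their domains touch. This graph is $P_5$-free [9]. Indeed, if domains $Z_1,\dots,Z_5$ formed an induced path in it, then a shortest path of $G$ from $Z_1$ to $Z_5$ inside their union would have at least five vertices. So Theorem 2 finds $\operatorname{best}(\mathcal S,A)$ in time polynomial in $|\mathcal S|$ and the input size.

**The algorithm.**

1. Let $\mathcal S_1$ be the family of all one-vertex pieces.
2. For $i=1,\dots,n-1$, obtain $\mathcal S_{i+1}$ from $\mathcal S_i$ as follows. For every two frames $A,A'$, add $\operatorname{best}(\mathcal S_i,A)\cup\operatorname{best}(\mathcal S_i,A')$ if the two domains are disjoint and the union is a piece.
3. Return $\operatorname{best}(\mathcal S_n,(V,\dots,V))$.

For the analysis only, fix the tree of Theorem 3 for the color classes $I_1,\dots,I_k$ of $\varphi$, and let $S$ be their union.

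**Claim 7.** *If $U$ is a node and $C$ is a component of $U\cap S$, then the restriction $\varphi|_C$ belongs to $\mathcal S_{|C|}$.*

*Proof.* We use induction on $|C|$, the case $|C|=1$ being clear. Let $|C|\ge2$. Replace $U$ by the deepest node containing $C$; then $C$ is still a component of $U\cap S$. This node is not a leaf, and it is not split freely because $C$ is connected. So it is split by a test into two children that both meet $C$.

Let $U'$ be either child, and put $P=U'\cap C^+$. Since $U\cap S\cap N[C]=C$, we have $P\cap S=U'\cap C$.

We show that $P\in\mathcal P$. Follow the path from the root to $U$, and consider the intersection of the current node with $C^+$. This intersection contains $C$ and is dominated by $C$, so it is connected and a free arc does not change it. Now consider an arc of cost $0$ that removes $N(v)$. Here $C$ contains no neighbor of $v$. Since $C$ is connected and $|C|\ge2$, it follows that $v\notin N[C]$. Thus $C^+$ contains no neighbor of $v$, and again nothing changes.

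Hence $P$ is the intersection of $C^+$ with the sets entered by the arcs of positive cost and by the last arc, from $U$ to $U'$. Claim 3(c) and Theorem 3(iii) give $P\in\mathcal P$.

By Claims 2 and 3(b), $w(C^+)\le2$. So $r_{I_c}(P)\le m$ whenever $I_c$ meets $P$. By Claim 4 there is a frame $A$ such that, for every $c$,
$$I_c\cap P\subseteq A_c\subseteq P,\qquad A_c\text{ has no neighbor in }I_c\setminus P.$$
Here we take $A_c=\emptyset$ if $I_c$ misses $P$.

The components of $P\cap S=U'\cap C$ are components of $U'\cap S$, and they are smaller than $C$. By induction, the restrictions of $\varphi$ to them belong to $\mathcal S_{|C|-1}$. They fit $A$, so $\psi=\operatorname{best}(\mathcal S_{|C|-1},A)$ is at least as heavy as $\varphi|_{P\cap S}$. By the choice of $A$, replacing $\varphi|_{P\cap S}$ by $\psi$ in $\varphi$ gives a partial coloring. Since $\varphi$ is the unique heaviest one, $\psi=\varphi|_{U'\cap C}$.

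This holds for both children, so the algorithm adds $\varphi|_C$ to $\mathcal S_{|C|}$. □

Claim 7, applied to the root, shows that the algorithm returns $\varphi$. Each iteration of Step 2 adds at most one piece for each pair of frames, so $|\mathcal S_n|=n^{O(k^{3/2})}$. We have proved the following.

**Theorem 4.** *A maximum weight partial coloring of an $n$-vertex $P_5$-free graph with lists from $\{1,\dots,k\}$ can be found in time $n^{O(k^{3/2})}$, up to a factor polynomial in the bit length of the weights. The constant in the exponent is absolute.*

Taking all weights equal to $1$ gives the improvement of the main theorem of [11].

**Corollary 1.** *For a $P_5$-free graph, $k$-colorability and list colorability with lists from $\{1,\dots,k\}$ can be decided in time $n^{O(k^{3/2})}$. A coloring is produced when one exists.*

## 4 The Lower Bound

An instance of *binary constraint satisfaction* has variables with values in $\{0,\dots,d\}$, where $d\ge1$. It has $m$ constraints, each listing the allowed pairs of values for two distinct variables. We must decide whether some assignment satisfies them all.

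We encode the constraints by gadgets and place many gadgets in a *bag* that shares four colors. The result is $P_5$-free provided that the connections between bags form no cycle of length three or four. A graph on $k$ vertices without such cycles can have order $k^{3/2}$ edges, and this accounts for the exponent. Chain graphs and a clique that enforces lists, both used below, also appear in [20].

### 4.1 Networks

A *network* is a loopless multigraph $H$ in which each vertex $h$ has four *ports*, and each end of an edge occupies its own port. Each $h$ carries a set $R_h\subseteq\{0,\dots,d\}^4$ that is closed under decreasing coordinates. A *solution* chooses vectors $t^h\in R_h$ such that
$$t^h_i+t^{h'}_j\ge d$$
for every edge joining port $i$ of $h$ to port $j$ of $h'$.

Given a constraint satisfaction instance, discard the unused variables and duplicate each constraint, so that every variable occurs at least twice. Make a vertex $h$ for each constraint. Let $R_h$ consist of the vectors that are coordinatewise at most $(a,d-a,b,d-b)$ for some allowed pair $(a,b)$. Ports 1 and 2 are the *out-port* and *in-port* of the first variable, and ports 3 and 4 are those of the second. For each variable, order its occurrences cyclically, and join the out-port of each to the in-port of the next.

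In a solution we may raise each vector to one of the form $(a,d-a,b,d-b)$. The edges then say that the value of each occurrence is at least that of the next, so all occurrences of a variable agree. Hence the network has a solution exactly when the instance is satisfiable.

Solvability is unchanged if we subdivide an edge by a vertex that uses ports 1 and 2 and carries the set $\{t:t_1+t_2\le d\}$. At such a vertex we may always take $t_3=t_4=d$.

**Claim 8.** *Let $H$ be a loopless multigraph with $\mu$ vertices and maximum degree at most four. In polynomial time we can find a bipartite graph $F$ with $\Theta(\mu^{2/3})$ vertices and no 4-cycle, a map $\pi:V(H)\to V(F)$, and pairwise edge-disjoint paths of length two or six, one from $\pi(h)$ to $\pi(h')$ for each edge $hh'$ of $H$.*

*Proof.* Let $r=\lceil\mu^{1/3}\rceil$, and choose a prime $q$ with $16r<q\le32r$. Let $F$ be the incidence graph of the $q^2$ points and the $q^2$ non-vertical lines of the plane $\mathbb F_q^2$. Call a point *reserved* if its first coordinate is in $\{0,\dots,r-1\}$. Each line has $r$ reserved points.

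Color $H$ greedily with five colors, and cut the color classes into at most $r^2+5\le rq$ groups of size at most $r$. Let $\pi$ send the groups to distinct reserved points. Each edge of $H$ becomes a *demand* between two distinct points, and each point is an end of at most $4r$ demands. Divide the demands greedily into at most $8r$ classes, so that no two in a class share an end. Give each class two slopes of its own. Its paths will use only lines of these slopes, so different classes use different edges of $F$.

Route the demands of a class one at a time. For a demand with ends $p,p'$, let $L,L'$ be the lines of the first slope through them. If $L=L'$, use the path $p,L,p'$. Otherwise choose a line $B$ of the second slope such that the points $x=L\cap B$ and $x'=L'\cap B$ are neither reserved nor on an earlier path of the class. Use the path $p,L,x,B,x',L',p'$.

A line of the first slope has $r$ reserved points, and at most one further used point for each of them. So at most $4r<q$ choices of $B$ are excluded. The paths of a class share no point, and hence no edge. □

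Apply Claim 8 to our network, subdivide its edges along the paths, and extend $\pi$ to the new vertices. From now on $H$ is the subdivided network. It has $O(m)$ vertices, and $\pi$ maps its edges to distinct edges of $F$.

### 4.2 The Graph

The *gadget* $G_h$ of a vertex $h$ of $H$ has four independent sets $P_i=\{p_{i,0},\dots,p_{i,d}\}$, with all edges between different sets. It also has an independent set of vertices $x_f$, one for each $f\in\{0,\dots,d\}^4\setminus R_h$. The vertex $x_f$ is adjacent to $p_{i,a}$ exactly when $a\ge f_i$.

Any two edges of a gadget touch. This is clear if their ends meet two different sets $P_i$. Otherwise it holds because the neighborhoods of the vertices of one $P_i$ are nested.

For each edge joining port $i$ of $h$ to port $j$ of $h'$, identify $p_{i,a}$ of $G_h$ with $p_{j,d+1-a}$ of $G_{h'}$, for $a=1,\dots,d$. These $d$ vertices form a *link*.

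For $u\in V(F)$, the *bag* $V_u$ consists of the gadgets $G_h$ with $\pi(h)=u$ and a new clique $K_u$ of size four. The graph $G$ has the edges of the gadgets and of the cliques $K_u$, and an edge between every two vertices that have no common bag. Put $k=4|V(F)|$.

Every vertex lies in one bag, or in two bags that are adjacent in $F$. This gives three properties.

- **(B1)** Two vertices with two common bags lie in the same link. In particular, they are nonadjacent.
- **(B2)** Each bag induces the disjoint union of its gadgets and $K_u$. This follows from (B1).
- **(B3)** Three vertices that pairwise share a bag have a common bag, because $F$ has no triangle.

**Claim 9.** *The graph $G$ is $P_5$-free.*

*Proof.* Suppose that $v_1,\dots,v_5$ is an induced path. Nonadjacent vertices share a bag, so we can choose bags for the four pairs $v_1v_4$, $v_4v_2$, $v_2v_5$, $v_5v_1$. If $v_1,v_2$ share no bag and $v_4,v_5$ share no bag, then the four chosen bags are distinct and form a 4-cycle in $F$.

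So by symmetry we may assume $v_1,v_2\in V_u$. By (B1) this is their only common bag, and (B3) gives $v_4,v_5\in V_u$. The edges $v_1v_2$ and $v_4v_5$ do not touch, so by (B2) they lie in different components of $V_u$. Hence $v_3\notin V_u$.

By (B3), $v_1,v_3,v_5$ have a common bag, which is not $V_u$. Then $v_1$ and $v_5$ have two common bags, so they lie in one link, and hence in one gadget of $V_u$. Gadgets are connected, so this is a contradiction. □

**Claim 10.** *The graph $G$ is $k$-colorable if and only if $H$ has a solution.*

*Proof.* Take a $k$-coloring. The cliques $K_u$ together form a clique of size $k$. Call the four colors on $K_u$ the *palette* of $u$. A vertex outside $V_u$ is adjacent to all of $K_u$, so every vertex uses the palette of one of its bags.

Let $\pi(h)=u$. In $G_h$, the vertices $p_{1,0},\dots,p_{4,0}$ form a clique and lie only in $V_u$, so they use the whole palette of $u$. Hence any vertex of $P_i$ that uses this palette has the color of $p_{i,0}$. Let $t^h_i$ be the largest $a$ for which $p_{i,a}$ has that color.

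If $t^h\notin R_h$, then $x_{t^h}$ lies only in $V_u$ and sees the whole palette of $u$, which is impossible. So $t^h\in R_h$. Now let an edge join port $i$ of $h$ to port $j$ of $h'$. If $t^h_i<d$, then $p_{i,t^h_i+1}$ uses the palette of $\pi(h')$. Its index in $G_{h'}$ is $d-t^h_i$, so $t^{h'}_j\ge d-t^h_i$. Thus we have a solution.

Conversely, take a solution with value $d$ at all unused ports. For each link as above, give the vertices $p_{i,a}$ with $a\le t^h_i$ to $h$, and the others to $h'$. The latter have index at most $d-t^h_i\le t^{h'}_j$ in $G_{h'}$. Give every other gadget vertex to its only gadget. Then each $h$ receives only vertices $p_{i,a}$ with $a\le t^h_i$, and we color these $(\pi(h),i)$.

For a vertex $x_f$ of $G_h$, there is an $i$ with $f_i>t^h_i$, because $f\notin R_h$ and $R_h$ is closed downward. Color $x_f$ with $(\pi(h),i)$. Finally, color $K_u$ with $(u,1),\dots,(u,4)$. Each color class lies in one bag, and is independent by (B2). □

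We have now proved the following.

**Theorem 5.** *A binary constraint satisfaction instance with $m$ constraints and values in $\{0,\dots,d\}$ can be transformed in polynomial time into a $P_5$-free graph $G$ with $O(md^4)$ vertices and an integer $k=\Theta(m^{2/3})$, such that $G$ is $k$-colorable if and only if the instance is satisfiable.*

**Corollary 2.** *Consider $k$-colorability of $P_5$-free graphs, without lists or weights.*

(a) *If it can be decided in time $n^{O(k^\gamma)}$ for some $\gamma>0$, then 3-SAT with $N$ clauses can be decided in time $2^{O(N^{2\gamma/3}\log N)}$. Under SH, therefore, $\gamma\ge3/2$.*

(b) *If it can be decided in time $f(k)\,n^{o(k^{3/2})}$, then binary constraint satisfaction can be decided in time $g(m)\,(d+1)^{o(m)}$ for some function $g$.*

*Proof.* For (a), add one variable for each clause to name a true literal, and one constraint for each occurrence of a literal. This gives $m=O(N)$ and $d=2$, so Theorem 5 gives $n=O(N)$ and $k=O(N^{2/3})$. A CNF formula of length $L$ reduces to 3-SAT with $O(L)$ clauses, so $\gamma<3/2$ would contradict SH. Part (b) follows directly from Theorem 5. □

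Part (a) does not exclude a saving of $k^{o(1)}$ in the exponent, nor a faster algorithm with an arbitrary factor $f(k)$. By part (b), any such improvement to an exponent $o(k^{3/2})$ would also beat the exponent $\Theta(m)$ of exhaustive search for constraint satisfaction. This is the question studied by Marx [17], and we know of no algorithm that achieves it.

The construction also answers a question of Bergougnoux, Korhonen and Razgon [5]: $P_5$-free graphs have unbounded sim-width. Start from a network that is a 4-regular expander on $\mu$ vertices, with $d=1$, and pick the vertex $p_{1,0}$ in each of its $\mu$ original gadgets. Every branch decomposition of $G$ has a cut with at least a third of the picked vertices on each side. By expansion, $\Omega(\mu)$ edges of the expander join opposite sides. Each corresponds to a chain of overlapping connected gadgets, and each gadget lies in at most four chains. So $\Omega(\mu)$ gadgets contain an edge crossing the cut. Some bag contains $\Omega(\mu^{1/3})$ of these gadgets, and by (B2) one crossing edge from each of them forms an induced matching.
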